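# Exact limits on charge backscattering in the nonequilibrium current of disordered multimode normal-superconductor structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a current-carrying normal-superconductor-normal wire at voltages where quasiparticles enter the superconductor only by Andreev transmission. The wire has any number of modes and contains phase-coherent disorder of arbitrary strength at a distance $d$ from the interfaces. Up to corrections of order $1/d$, uniform in the disorder, the current is a disorder-independent term minus a nonnegative loss. The loss is bounded by the variance of an effective interface transparency over the open modes. If these modes have equal reflection probability, the current, gap and superfluid velocity are independent of the disorder. If all modes do, so are the cumulants of the transferred charge. Otherwise mode mixing degrades the current, contrary to an earlier expectation, and the bound is sharp within a factor of two.

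---

Andreev reflection [1,2] converts the current of a normal (N) lead into a flow of the condensate in the superconductor (S). When the interface is transmissive, this flow is fast enough to change the quasiparticle spectrum, and transport must be treated self-consistently [3,4]. The gap splits into two thresholds $\Delta_\pm$, one for each direction of the momentum. Between them, an incident electron can enter S only as a quasihole, by Andreev transmission (AT). Sánchez-Cañizares and Sols [5] observed that an impurity cannot reverse the electric current of such a quasiparticle. For one transverse mode, identical interfaces and incoherent multiple scattering, they found that transport in an NSN structure does not depend on the impurity. They argued qualitatively that this should remain true when many modes are mixed.

The scattering description was later extended to several modes [6] and to coherent, locally self-consistent transport [7], where the effect of mode mixing was left as an open question. A quasiclassical study of disordered multimode wires was restricted to ideal contacts, which have no AT regime [8]. Barriers and disorder have since been treated together numerically, for disorder-averaged quantities in the Born approximation [9]. An Anderson theorem has also been obtained for a biased superconductor with zero pair momentum [10]. To our knowledge, no exact result is available for a coherent, disordered, multimode sample in the AT regime.

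Here we determine when the protection found in Ref. [5] holds, and how much current can be lost when it fails. The basic fact is that a barrier with reflection probability $R$ populates the AT states with occupation $R/(1+R)$, whatever the energy, the mode velocity or the shape of the gap. If all open modes receive the same occupation, elastic scattering among them changes nothing. Otherwise it mixes unequal populations and costs current. To control the interference terms we use the fact that energy averages of a causal, unitary scattering matrix are fixed by its prompt part. This idea comes from the statistical theory of nuclear reactions [11], and is related to the invariance of the mean dwell time in disordered media [12].

We consider a wire with $M$ modes $n$, spin included, and Fermi velocities $v_n$. Thin specular barriers lie at $x=0$ and $x=L$. The index $j=1,\dots,2M$ specifies a mode and a barrier, and $R_j<1$ is the corresponding energy-independent reflection probability. Next to each barrier there is a clean superconducting *spacer* of length $d$. In the leads and spacers we use the Bogoliubov–de Gennes equations linearized at the Fermi points $sk_n$, with $s=\pm$:

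$$
\left[-is\hbar v_n\tau_3\partial_x+\Delta(x)\tau_++\Delta^*(x)\tau_-\right]\psi=\varepsilon\psi . \tag{1}
$$

The pair potential vanishes in the leads. In a spacer it may have any bounded profile which, beyond a fixed distance from the barrier, equals $|\Delta|e^{2iqx}$ up to a constant phase.

The region between the spacers is the *core*. We assume only that it has a static, Hermitian mean-field Hamiltonian. It may contain potential, magnetic and spin-orbit scattering of any strength, and any pair potential, including the self-consistent one.

The leads are at zero temperature, with chemical potentials $\pm U$, where $U=eV/2$ and $e>0$. The thresholds are $|\Delta|\pm p_n$, with $p_n=\hbar qv_n>0$. We require

$$
p_n<|\Delta|,\qquad U<|\Delta|+p_n\qquad\text{for all }n, \tag{2}
$$

which covers the Andreev reflection and AT regimes. We call mode $j$ *open* at energy $\varepsilon$ if $\varepsilon>|\Delta|-p_n$.

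Let $S(\varepsilon)$ be the unitary scattering matrix of the structure in the basis $(j,s)$, and let $P$ project on $s=+$. The incoming states with $s=+$ are the electrons from the left and the holes from the right. These are exactly the states occupied for $0<\varepsilon<U$. In either lead, a quasiparticle carries a current of sign $s$. The spectral current in mode $j$ and the mean current of the two leads are therefore

$$
J_j=1+\mathrm{tr}_j\left[(2P-1)SPS^\dagger\right],\qquad
I=\frac{e}{2h}\int\sum_jJ_j=\frac eh\int \mathrm{Tr}\,PSPS^\dagger . \tag{3}
$$

Here $\mathrm{tr}_j$ is the trace over the $2\times2$ block $j$. Unlabeled integrals run over $0<\varepsilon<U$.

Let us first solve the problem in which each spacer is continued to infinity. A wave with momentum $s$ is then Andreev reflected with an amplitude $a_s$ (we omit the index $j$). For a uniform gap, and up to opposite constant phases, $a_\pm=a(\varepsilon\mp p_n)$ with $a(E)=(E-\sqrt{E^2-|\Delta|^2})/|\Delta|$. A nonuniform profile acts on these amplitudes by a fractional linear map, which is analytic in $\varepsilon$ and preserves the unit disc and circle. Hence, by (2), $a_+$ is smooth and unimodular on an open interval containing $[0,U]$. The amplitude $a_-$ has bounded variation, and $|a_-|<1$ exactly when the mode is open.

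Denote by $i_s,o_s$ the incoming and outgoing amplitudes in the lead. Denote by $\alpha_s,\beta_s$ the waves leaving and reaching the barrier on the S side. With a suitable choice of phases,

$$
\alpha_s=\sqrt{1-R}\,i_s+\sqrt R\,\beta_{-s},\qquad o_s=-\sqrt R\,i_{-s}+\sqrt{1-R}\,\beta_s . \tag{4}
$$

Setting $\beta_s=a_s\alpha_s$ and $z=a_+a_-$, we obtain the Doppler-shifted form of the reflection matrix of Ref. [2]:

$$
S_0=\frac1{1-Rz}\begin{pmatrix}(1-R)a_+&-\sqrt R\,(1-z)\\-\sqrt R\,(1-z)&(1-R)a_-\end{pmatrix}. \tag{5}
$$

We also write $S_0$ for the direct sum of these blocks. Since $|a_+|=1$, the following pairs of column vectors are orthonormal:

$$
c=\frac{(\sqrt R,\ a_+)}{\sqrt{1+R}},\quad w=\frac{(1,\ -\sqrt R\,a_+)}{\sqrt{1+R}};\qquad
c'=\frac{(\sqrt R\,a_+,\ 1)}{\sqrt{1+R}},\quad w'=\frac{(a_+,\ -\sqrt R)}{\sqrt{1+R}} .
$$

Direct multiplication gives

$$
S_0w=w',\qquad S_0c=b\,c',\qquad b=\frac{z-R}{1-Rz}. \tag{6}
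$$

Thus $w$ is totally reflected, while $c$ enters the superconductor with probability

$$
\Gamma=1-|b|^2=\frac{(1-R^2)(1-|z|^2)}{|1-Rz|^2}. \tag{7}
$$

The occupation of $c$ is

$$
f=c^\dagger Pc=c'^\dagger Pc'=\frac R{1+R}.
$$

We call $g=1-2f=(1-R)/(1+R)$ the effective transparency.

We now restore the core and define $Y=S-S_0$ and $y_{jk}=c_j'^\dagger Yc_k$. In the following, $O(1/d)$ denotes a bound whose constant may depend on the semi-infinite contacts and on $U$, but not on $d$, $L$ or the core. Our main result is that, *under condition (2) and for every core,*

$$
I=I_0-\delta I+O(1/d), \tag{8}
$$

*where*

$$
I_0=\frac eh\sum_j\int g_j\,\frac{1-R_j^2|z_j|^2}{|1-R_jz_j|^2},\qquad
\delta I=\frac e{8h}\int\sum_{j,k}|y_{jk}|^2(g_j-g_k)^2 . \tag{9}
$$

*Moreover, for any fixed real function $\bar g(\varepsilon)$ of bounded variation,*

$$
0\le\delta I\le\frac e{2h}\int\sum_j\Gamma_j\,(g_j-\bar g)^2+O(1/d). \tag{10}
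$$

The proof begins with causality. Signals governed by Eq. (1) travel no faster than $v_{\max}=\max_n v_n$. A wave reaching a barrier therefore cannot probe the core and return to either lead in a time shorter than $\hbar\tau$, where $\tau=2d/\hbar v_{\max}$. A causal, time-invariant operator of norm $B$ on $L^2$ acts in the energy domain as multiplication by a function that is analytic and bounded by $B$ in the upper half plane [13]. Since $S$ and $S_0$ are contractions, this applies to $e^{-i\varepsilon\tau}Y$ with $B=2$. Thus $Y$ is analytic and

$$
\|Y(\varepsilon)\|\le2e^{-\tau\,\mathrm{Im}\,\varepsilon}. \tag{11}
$$

Let $F$ be any analytic function bounded by $Be^{-\tau\,\mathrm{Im}\,\varepsilon}$. Its primitive $-i\int_0^\infty F(\varepsilon+i\eta)\,d\eta$ obeys the same bound with $B$ replaced by $B/\tau$. Integrating by parts once or twice, we get

$$
\left|\int\varphi F\right|\le\frac B\tau\Big(|\varphi(0)|+|\varphi(U)|+\mathrm{Var}\,\varphi\Big),\qquad
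\left|\int_{-\infty}^{\infty}\chi F\right|\le\frac B{\tau^2}\int_{-\infty}^{\infty}|\chi''| , \tag{12}
$$

for $\varphi$ of bounded variation and $\chi$ smooth with compact support.

We write $A\simeq A'$ if $\int\varphi\,(A-A')=O(1/d)$ for each $\varphi$ of bounded variation. All the contact quantities introduced above have bounded variation, because $|1-Rz|\ge1-R$. By (12), $Y\simeq0$, and the same holds for any product of matrix elements of $Y$. Expanding $S^\dagger S=SS^\dagger=1$ and dropping the terms linear in $Y$ or $Y^\dagger$, we find

$$
Y^\dagger Y\simeq1-S_0^\dagger S_0=\sum_j\Gamma_jc_jc_j^\dagger,\qquad
YY^\dagger\simeq1-S_0S_0^\dagger=\sum_j\Gamma_jc'_jc_j'^\dagger . \tag{13}
$$

Next we must bound tunneling into the core through the gapped branch. This cannot be done energy by energy, since the core may have arbitrarily narrow resonances. However, unitarity and Eq. (6) give

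$$
\|Yw_j\|^2=\|Y^\dagger w_j'\|^2=-2\,\mathrm{Re}\;w_j'^\dagger Yw_j
$$

wherever $|a_{j+}|=1$. Multiply this identity by a smooth nonnegative cutoff that equals one on $[0,U]$ and is supported inside that range. Since $w_j$ and $w_j'$ are smooth there, the second estimate in (12) yields $\int\|Yw_j\|^2=O(1/d^2)$. The Cauchy–Schwarz inequality then gives

$$
\int\Big\|\,Y-\sum_{j,k}y_{jk}\,c'_jc_k^\dagger\Big\|=O(1/d). \tag{14}
$$

From (13) and (14) we obtain the sum rules

$$
\sum_k|y_{jk}|^2\simeq\Gamma_j\simeq\sum_k|y_{kj}|^2 . \tag{15}
$$

Because $c_k^\dagger Pc_l=f_k\delta_{kl}$, the occupation matrix of the outgoing waves in block $j$ is

$$
(SPS^\dagger)_{jj}\simeq(S_0PS_0^\dagger)_{jj}+c_j'c_j'^\dagger\sum_k|y_{jk}|^2f_k . \tag{16}
$$

We insert this in (3), using $c'^\dagger(2P-1)c'=-g$, the sum rules, and $f_k-f_j=(g_j-g_k)/2$. The part that does not involve the core follows from (5) and (7):

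$$
1+\frac{(1-R)^2-R|1-z|^2}{|1-Rz|^2}-gf\,\Gamma=2g\,\frac{1-R^2|z|^2}{|1-Rz|^2}.
$$

Therefore

$$
J_j\simeq2g_j\frac{1-R_j^2|z_j|^2}{|1-R_jz_j|^2}-\frac{g_j}2\sum_k|y_{jk}|^2(g_j-g_k). \tag{17}
$$

By (15), $\sum_{jk}|y_{jk}|^2(g_j^2-g_k^2)\simeq0$. The last term of (17), summed over $j$, can thus be replaced by $-\frac14\sum_{jk}|y_{jk}|^2(g_j-g_k)^2$. This proves (8). The bound (10) follows from (15) and $(g_j-g_k)^2\le2(g_j-\bar g)^2+2(g_k-\bar g)^2$, which completes the proof.

Let us examine the consequences for two identical contacts. A clean core connects only the two ends of the same mode, so $\delta I=0$. Thus $I_0$ is the current of the clean wire, and at a given pair potential in the spacers no disorder can exceed it by more than $O(1/d)$.

Suppose now that all modes open below $U$ have the same $R$. Closed modes have $\Gamma_j=0$ and drop out of (17) by the sum rules. Then *each lead carries the current $I_0+O(1/d)$ for every core*, even one that localizes the quasiparticles. This includes the single-mode wire of Ref. [5], now with full phase coherence and arbitrary disorder. It also includes any multimode wire in which only the fastest transverse mode is open.

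When all the $R_j$ equal some $R>0$, the protection extends to the charge fluctuations in the given mean field. The mean of the charges transferred through the two leads is $e$ times the number of outgoing quasiparticles with $s=+$. The cumulant generating function of this number per unit time is [14]

$$
\mathcal F(\lambda)=\frac1h\int\mathrm{Tr}\ln\left[1+(e^\lambda-1)\,t^\dagger t\right],\qquad t=PSP .
$$

Define $X_{jk}=b_j\delta_{jk}+y_{jk}$. By (14), and up to errors of integrated norm $O(1/d)$, the matrix $X$ is unitary and $t=\mathrm{diag}(a_{j+})\,(1-f+fX)$. To the same accuracy,

$$
t^\dagger t=1-f(1-f)(2-X-X^\dagger).
$$

Each cumulant is thus the integrated trace of a Laurent polynomial in $X$. Since products of elements of $Y$ average out, $\mathrm{Tr}\,X^l\simeq\sum_jb_j^l$ for $l\ge1$. In other words, a polynomial on the unit circle may be replaced by its harmonic extension to the disc, evaluated at the points $b_j$.

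To find that extension, put $X=(\zeta-R)/(1-R\zeta)$, so that $X=b_j$ corresponds to $\zeta=z_j$. On the circle, $t^\dagger t=(1-R)^2/|1-R\zeta|^2$. Let $R_\lambda\in(0,1)$ solve $(1-R_\lambda)^2/R_\lambda=e^\lambda(1-R)^2/R$. The argument of the logarithm is then $R|1-R_\lambda\zeta|^2/(R_\lambda|1-R\zeta|^2)$, whose logarithm is already harmonic in the disc. We conclude that

$$
\mathcal F(\lambda)=\frac1h\sum_j\int\ln\frac{R\,|1-R_\lambda z_j|^2}{R_\lambda\,|1-Rz_j|^2}, \tag{18}
$$

with an error $O(1/d)$ in each cumulant. The shot noise and all higher cumulants are independent of the disorder.

So far the pair potential in the spacers has been regarded as given. To make it self-consistent, note that the wave function at a fixed point $x$ of a spacer is linear in the lead amplitudes $(i_j,o_j)$. By (1) and (4), the coefficients are smooth in $\varepsilon$. Bound states of the core have no lead amplitudes and hence no weight in the spacers.

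The current and the pair amplitude at $x$, averaged over the cross section, are therefore energy integrals of the diagonal blocks of $1$, $S$, $P$, $SP$, $SPS^\dagger$ and their adjoints. The first two give the vacuum contribution, to which (12) applies up to the Debye cutoff. Up to $O(1/d)$, with a constant that depends on $x$, the core enters only through the last term of (16). That term is what a semi-infinite contact would give if quasiparticles arrived from the bulk with the occupation $\tilde f_j$ defined by

$$
\Gamma_j\tilde f_j=\sum_k|y_{jk}|^2f_k . \tag{19}
$$

The quasiparticles leaving that contact have occupation $\Gamma_jf_j+(1-\Gamma_j)\tilde f_j$. By (15), in any weak limit $d\to\infty$, both occupations are convex combinations of the $f_k$ of the open modes. If these are all equal, the local state does not depend on the core.

We can now impose asymptotic self-consistency as in Refs. [5,6]. The pair potential in the spacers is taken to be $|\Delta|e^{2iqx}$, and the gap equation and current conservation are required far from both the barrier and the core. That is, we let first $d$ and then $x$ become large. The interference terms then vanish by the Riemann–Lebesgue lemma.

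An open mode is filled for $|\xi|<[(U+p_n)^2-|\Delta|^2]^{1/2}$, where $\xi$ is the normal-state energy near $-k_n$. Each of its quasiparticles contributes $-ev_n$ to the current and has weight $(\xi^2+|\Delta|^2)^{-1/2}$ in the gap equation. Integrating over $\xi$ at weak coupling, we obtain

$$
\ln\frac{\Delta_0}{|\Delta|}=\sum_{n\ \rm open}\nu_nf_n\,\mathrm{arccosh}\frac{U+p_n}{|\Delta|},\qquad
\frac{2e}h\Big[\sum_np_n-\sum_{n\ \rm open}f_n\sqrt{(U+p_n)^2-|\Delta|^2}\Big]=I_0 . \tag{20}
$$

Here $\Delta_0$ is the zero-current gap, $\nu_n=v_n^{-1}/\sum_mv_m^{-1}$, and "open" refers to $\varepsilon=U$. These equations hold for a clean wire with any $R_n$. They hold *for every core* when the open modes have equal $R_n$. In that case the gap, the superfluid velocity and the self-consistent $I$–$V$ curve are those of the clean wire.

For equal velocities and $R_n=0$, the solution of (20) is $|\Delta|=\Delta_0$, $p_n=U$, and its Jacobian is nonsingular. By the implicit function theorem, an AT solution exists at any $\Delta_0/2<U<\Delta_0$ for sufficiently weak barriers.

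We turn to open modes with different reflection probabilities. Keep the core and the condensate fixed, and let $d\to\infty$. Then *$\delta I\to0$ if and only if, at almost all energies, the core does not couple open modes with different $R_j$.*

Indeed, at almost every energy the evanescent waves drop out. Among the open modes one has

$$
y=\kappa'\,\Phi\Sigma\Phi\,(1-r\,\Phi\Sigma\Phi)^{-1}\kappa .
$$

Here $\Sigma$ is the scattering matrix of the core and $\Phi$ is a diagonal matrix of propagation phases. The contact amplitudes $\kappa,\kappa',r$ are diagonal, with $\kappa,\kappa'$ invertible and $\|r\|<1$. This relation can be solved for $\Sigma$, so $y$ is block diagonal with respect to the classes of equal $R_j$ exactly when $\Sigma$ is. In that case $\delta I\to0$ by dominated convergence. Otherwise the integrand of $\delta I$ has a positive minimum over the compact set of phases $\Phi$, on a set of energies of positive measure. Fatou's lemma then gives $\liminf\delta I>0$.

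A solvable example shows that (10) is nearly optimal. Take two spin-degenerate transverse modes with the same velocity $v$ and with $R_1\ne R_2$. Let the core contain only a smooth potential $W(x)$ coupling the two modes, with $\int W\,dx=\pi\hbar v/2$. It adds $W\eta_x\tau_3$ to Eq. (1), where $\eta_x$ interchanges the modes, and is removed by the rotation $\exp(-is\eta_x\int^x W\,dx'/\hbar v)$. This potential causes no backscattering at all. It swaps the modes, leaving two clean wires with barriers $(R_1,R_2)$ and $(R_2,R_1)$.

For large $d$, the energy integral averages the transmission of each wire over its Fabry–Pérot phase. The average is $\Gamma_1\Gamma_2/D$, with $D=\Gamma_1+\Gamma_2-\Gamma_1\Gamma_2$. Eight ordered pairs $(j,k)$ contribute to (9), so

$$
\delta I=\frac eh\,(g_1-g_2)^2\int\frac{\Gamma_1\Gamma_2}{D}. \tag{21}
$$

With the best choice of $\bar g$, the bound (10) equals $(2e/h)(g_1-g_2)^2\int\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$. This is at most twice (21).

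The loss survives self-consistency. Solving (19) and the relation following it for the swapped wires, we find that the mean quasiparticle occupation changes by $(f_1-f_2)(\Gamma_1-\Gamma_2)/2D$. For weak barriers, $R_{1,2}\le R\ll1$, both this change and (21) are $O((R_1-R_2)^2)$. So are the resulting shifts of $|\Delta|$ and $q$, because the Jacobian of (20) is nonsingular. The derivatives of $I_0$ with respect to $|\Delta|$ and $q$ are only $O(R)$. The self-consistent current therefore falls below the clean value by

$$
\frac{4e}h\,(R_1-R_2)^2\,[1+O(R)]\int\frac{1-|z|^2}{1+|z|^2},
$$

which is positive throughout $\Delta_0/2<U<\Delta_0$. The multimode impurity independence expected in Ref. [5] is thus false in general.

It is nevertheless a good approximation near the AT threshold. A delta barrier of strength $Z$ has $g_n=v_n^2/(v_n^2+2Z^2v_F^2)$, so that $dg/d\ln v=2g(1-g)\le\frac12$. Let $v_{\min}$ be the velocity of the slowest open mode, and take $\bar g$ midway between the extreme open values of $g_n$. For every $Z$ and every core, Eq. (10) gives

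$$
\delta I\le\frac e{32h}\,\ln^2\!\Big(\frac{v_{\max}}{v_{\min}}\Big)\int\sum_j\Gamma_j+O(1/d). \tag{22}
$$

The logarithm vanishes at the threshold.

One may ask whether perfectly clean spacers are essential. Let impurities fill the whole superconductor, with mean free path $\ell$, and let the pair potential near the barriers be as before. Assume that the scattering matrix of any fixed length tends in probability to the clean one as $\ell\to\infty$. This is the case for dilute impurities or a weak white-noise potential.

At fixed $\mathrm{Im}\,\varepsilon>0$, a barrier with a clean spacer reflects the waves coming from the core by a strict contraction. The multiple scattering series therefore converges uniformly over all cores. Removing the impurities within a fixed distance $d$ of each barrier then changes $S(\varepsilon)$ by an amount that tends to zero. Since $d$ is arbitrary, (11) shows that $Y(\varepsilon)\to0$ in probability as $\ell,L\to\infty$.

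Now $Y(\varepsilon)$ is the Poisson integral of its bounded boundary values, and Poisson kernels span a dense subspace of $L^1$. Hence $\int\varphi Y\to0$ for every integrable $\varphi$, and likewise for products of elements of $Y$. These averages are all that the proof needs. Equations (8), (10) and (18) therefore hold with errors that vanish in probability, however large $L$ is compared with the localization length.

The barriers may also mix the modes. For an arbitrary contact, let $\Pi$ and $\Pi'$ project on the ranges of $Q=1-S_0^\dagger S_0$ and $Q'=1-S_0S_0^\dagger$. As $d\to\infty$ we again have $\int\varphi Y\to0$ for all integrable $\varphi$, uniformly in the core. Thus $Y^\dagger Y\to Q$ and $YY^\dagger\to Q'$ weakly, and $\int\|Y-\Pi'Y\Pi\|^2\to0$.

Write $\Pi P\Pi=\bar f\,\Pi+K$ and $\Pi'P\Pi'=\bar f'\Pi'+K'$, for any numbers $\bar f,\bar f'$. The only term of (3) that still depends on the core is $(e/h)\int\mathrm{Tr}\,K'YKY^\dagger$. Asymptotically its modulus is at most

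$$
\frac eh\int\|K\|\,\|K'\|\,\mathrm{Tr}\,Q ,
$$

which is again of second order in the spread of the occupations. If all reflection eigenvalues of the barriers equal $R$, the incoming waves with $\alpha_-=0$ are totally reflected and obey $i_-=\sqrt R\,\mathcal U\,i_+$, with $\mathcal U$ unitary. On the orthogonal complement of these waves, which contains the range of $Q$, the compression of $P$ is $R/(1+R)$. Then $K=0$, and the current is fully protected.

A finite temperature $T$ inserts the difference of the two Fermi functions as a weight in (3). Choose $U_1>U$ still satisfying (2). Equations (8)–(10) hold with this weight on $[0,U_1]$, and the remaining energies contribute a term of order $k_BT\,e^{-(U_1-U)/k_BT}$.

Some limitations should be kept in mind. We have assumed a stationary state without inelastic scattering. We have not proved that a given core can sustain the current without phase slips, and Eq. (18) neglects fluctuations of the condensate. The results do not cover the gapless regime, or strong disorder within a coherence length of a barrier. Finally, the remainder in (8) is small but its derivative need not be, so $dI/dV$ may show sample-specific oscillations.

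These results suggest comparing wires that have the same contacts and different defects far from them. Their $I$–$V$ curves should coincide up to the voltage at which modes of unequal transparency are open. Above it, the curves should separate gradually, with the direct loss limited by (22). A barrier that discriminates between modes would make the separation larger.

In conclusion, the absence of charge backscattering in the AT regime does not by itself protect the current. The open modes must also be equally populated, and a barrier populates them according to $R/(1+R)$. When this condition holds, the current, gap and superfluid velocity are insensitive to arbitrary coherent disorder away from the contacts, in a wire with any number of modes. When it fails, mode mixing causes the loss (9), which is of second order in the spread of transparencies and is bounded independently of the amount of disorder.

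---

[1] A. F. Andreev, Sov. Phys. JETP **19**, 1228 (1964).

[2] G. E. Blonder, M. Tinkham, and T. M. Klapwijk, Phys. Rev. B **25**, 4515 (1982).

[3] J. Sánchez-Cañizares and F. Sols, arXiv:cond-mat/9504115 (1995).

[4] A. Martin and C. J. Lambert, Phys. Rev. B **51**, 17999 (1995).

[5] J. Sánchez-Cañizares and F. Sols, J. Phys.: Condens. Matter **8**, L207 (1996); arXiv:cond-mat/9602134.

[6] J. Sánchez-Cañizares and F. Sols, Phys. Rev. B **55**, 531 (1997); arXiv:cond-mat/9610170.

[7] J. Sánchez-Cañizares and F. Sols, arXiv:cond-mat/9705034 (1997).

[8] J. Sánchez-Cañizares and F. Sols, arXiv:cond-mat/9907242 (1999).

[9] K. M. Seja and T. Löfwander, Phys. Rev. B **104**, 104502 (2021).

[10] T. Kawamura and Y. Ohashi, arXiv:2603.00435 (2026).

[11] P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. (N.Y.) **161**, 254 (1985).

[12] R. Pierrat *et al.*, Proc. Natl. Acad. Sci. USA **111**, 17765 (2014).

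[13] Y. Fourès and I. E. Segal, Trans. Amer. Math. Soc. **78**, 385 (1955).

[14] L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).
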